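\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand\E{\mathbb{E}}
\newcommand\V{\mathbb{V}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Perm{\mathfrak{S}}
\newcommand\sL{\mathsf{L}}
\newcommand\sU{\mathsf{U}}
\newcommand\odd{\mathrm{odd}}
\newcommand\even{\mathrm{even}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
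\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Limit laws on Bruhat intervals]{Inversions and descents of random elements in \\ Bruhat intervals have arbitrary limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine all limit laws of the Mahonian, Eulerian and double-Eulerian distributions on Bruhat intervals in symmetric groups.
  Every probability measure on $\RR^3$ whose marginals have mean zero and variance at most one is a joint limit of the three standardized statistics.
  Every uniformly continuous density with these moments is a local limit of Mahonian distributions, while a central limit theorem need not come with a local one.
  For general finite Coxeter groups we obtain a dichotomy.
  All these laws occur if the ranks of the irreducible components are unbounded, and otherwise there are explicit necessary and sufficient conditions for the central limit theorem.
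\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The numbers of inversions and of descents of a uniformly random permutation are asymptotically normal.
Kahle and Stump~\cite{KS} determined when this persists along sequences of finite Coxeter groups, and found that large dihedral factors are the only obstruction.
Their problem on the sum of descents and inverse descents was solved by Br\"uck and R\"ottger~\cite{BR} and F\'eray~\cite{Fer}, and Meier and Stump~\cite{MS} treated statistics that count only some of the inversions.
In all these results the element is drawn from the whole group.

In this paper it is drawn from a Bruhat interval $[u,v]$.
The Mahonian distribution then records the rank sizes of the interval, which for Weyl groups and $u=e$ are the Betti numbers of a Schubert variety.
The study of their shape goes back to Bj\"orner and Ekedahl~\cite{BE}.
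Stanton~\cite{Sta} found non-unimodal examples in parabolic quotients.
For intervals in the Weyl group itself, Brenti~\cite[Conjecture~2.11]{Bre} conjectured log-concavity, which would force all limit laws to be log-concave.
Burrull, Gui and Hu~\cite{BGH} obtained log-concave limits for dilated lower intervals in affine Grassmannians.

We show that the limit laws obey no restriction at all, not even jointly.
The three statistics of~\cite{KS} can be made to converge together to any prescribed probability measure on~$\RR^3$ (Theorem~\ref{thm:main}).
The rank sizes can even be made to follow any prescribed uniformly continuous density, uniformly in the rank (Theorem~\ref{thm:local}).
These statements are comparable to Polo's theorem~\cite{Pol} that every polynomial with nonnegative integer coefficients and constant term~$1$ is a Kazhdan--Lusztig polynomial.
As a by-product, they are incompatible with Brenti's conjecture.

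\medskip

Section~\ref{sec:prelim} recalls that certain Bruhat intervals are face lattices of polyhedral cones.
This rests on work of Tsukerman and Williams~\cite{TW} and of Lee, Masuda and Park~\cite{LMP}; see~\cite{GG,GKS} for recent extensions.
In Section~\ref{sec:family} we construct intervals whose random element lies in one of $k+1$ phases and is, within a phase, built from independent local choices.
Sections~\ref{sec:mahonian} and~\ref{sec:eulerian} locate the three statistics in each phase.
Section~\ref{sec:limits} states the limit theorems and proves them by adjusting the probabilities and the locations of the phases.

The description of faces by set partitions is that of order polytopes~\cite{Stan}.
The idea of creating competing exponential contributions by attaching many small pieces to a pair of vertices is borrowed from generalized theta graphs, as used for example in~\cite{Sok}.

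\section{Probability distributions from Bruhat intervals}
\label{sec:prelim}

We use~\cite{BB} as a reference for Coxeter groups.
For an element $w$ of a finite Coxeter group~$W$, let $\inv(w)$ be its length, let $\des(w)$ be its number of right descents, and let $\ides(w)=\des(w^{-1})$.
A \defn{Bruhat interval} is a set $I=[u,v]=\{w \mid u\le w\le v\}$ with $u \le v$ in Bruhat order, and its \defn{length} is $\inv(v)-\inv(u)$.
One uniformly random element of~$I$ defines the three random variables
\[
  X_{\inv}(I),\qquad X_{\des}(I),\qquad X_{\des+\ides}(I).
\]
Their laws are the \defn{Mahonian}, \defn{Eulerian} and \defn{double-Eulerian distribution} on~$I$.
For $I=W$ these are the distributions of~\cite{KS}.

An interval in a standard parabolic subgroup is also an interval in~$W$, with the same three statistics.
An interval in a product of Coxeter groups is a product of intervals, its \defn{factors}, and each statistic is the sum of independent contributions of the factors.

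\subsection{Intervals in the symmetric group}

We draw $w\in\Perm_n$ with dots at the positions $(i,w(i))$, numbering rows from the top and columns from the left.
Set $r_w(i,j)=\#\{a\le i \mid w(a)\le j\}$.
Then $u\le w$ if and only if $r_u\ge r_w$ pointwise~\cite[Theorem~2.1.5]{BB}.
Suppose that two dots $(i,j)$ and $(i',j')$ with $i<i'$ and $j<j'$ are replaced by $(i,j')$ and $(i',j)$.
This lowers $r_w$ by one on the \defn{box} $[i,i')\times[j,j')$ and leaves it unchanged elsewhere.
The replacement is a cover relation if and only if no dot lies in the open rectangle $(i,i')\times(j,j')$, see~\cite[Lemma~2.1.4]{BB}.

Let $Q_{u,v}$ be the convex hull of the vectors $(w(1),\dots,w(n))$ with $w\in[u,v]$.
All these vectors are vertices.
The two parts of the next statement are \cite[Theorem~4.1]{TW} and \cite[Theorem~1.1]{LMP}.

\begin{theorem}
\label{thm:cited}
  Every face of $Q_{u,v}$ is of the form $Q_{x,w}$ for a subinterval $[x,w]$ of $[u,v]$.
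  If the dimension of $Q_{u,v}$ equals the length of $[u,v]$, then every subinterval gives a face.
\end{theorem}

Let $\Gamma$ be the set of pairs $(a,b)$ with $a<b$ and $u<u\cdot(a\;b)\le v$, and set
\[
  C(u,v)=\{\lambda\in\RR^n \mid \lambda_a\le\lambda_b \text{ for all } (a,b)\in\Gamma\}.
\]
Faces are always nonempty.
Two indices $a,b$ lie in the same \defn{block} of a face~$F$ of this cone if $\lambda_a=\lambda_b$ holds on all of~$F$.
For any description of the cone by inequalities of the form $\lambda_a\le\lambda_b$, the blocks are the connected components of the graph of inequalities that are tight on~$F$.

\begin{proposition}
\label{prop:toric}
  Let $[u,v]\subseteq\Perm_n$ have length $n-1$, and assume that $\gamma=u^{-1}v$ is an $n$-cycle.
  There is a bijection $F\mapsto w$ from the faces of $C(u,v)$ to $[u,v]$ such that the cycles of $u^{-1}w$ are the blocks of~$F$, each with the cyclic order induced by~$\gamma$.
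  Moreover, $\inv(w)-\inv(u)$ equals $n$ minus the number of blocks.
\end{proposition}

\begin{proof}
  A maximal chain $u=w_0<\dots<w_{n-1}=v$ with $w_i=w_{i-1}t_i$ writes the $n$-cycle~$\gamma$ as a product of $n-1$ transpositions.
  So every $t_i$ joins two cycles of $u^{-1}w_{i-1}$, and this preserves the cyclic order on each of the two.
  Every $w\in[u,v]$ lies on such a chain.
  Hence $u^{-1}w$ has $n-\inv(w)+\inv(u)$ cycles, they are ordered as in~$\gamma$, and they are unions of cycles of $u^{-1}x$ for every $x\in[u,w]$.

  Let $V_w$ be the space of vectors whose coordinates sum to zero on every cycle of~$u^{-1}w$.
  It contains $x-u$ for all $x\in[u,w]$, and it is spanned by the steps of a saturated chain from $u$ to~$w$.
  Thus $Q_{u,w}$ has affine hull $u+V_w$ and dimension $\inv(w)-\inv(u)$.
  By Theorem~\ref{thm:cited}, the faces of $Q_{u,v}$ containing~$u$ are exactly the polytopes~$Q_{u,w}$.

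  For $(a,b)\in\Gamma$, the vector $u\cdot(a\;b)-u$ is a positive multiple of $e_a-e_b$, and all edges at~$u$ are of this form.
  Therefore $C(u,v)$ is the outer normal cone of $Q_{u,v}$ at~$u$.
  Its face dual to $Q_{u,w}$ spans $V_w^\perp$, the space of vectors that are constant on the cycles of~$u^{-1}w$.
\end{proof}

\section{A family of intervals with many phases}
\label{sec:family}

Fix $k\ge1$ and words $\omega_1,\dots,\omega_{2k}$ in the alphabet $\{\sL,\sU\}$.
We call $\omega_g$ \defn{odd} or \defn{even} according to the parity of~$g$, and set $\omega_\odd=\omega_1\omega_3\cdots\omega_{2k-1}$ and $\omega_\even=\omega_2\omega_4\cdots\omega_{2k}$.
Each occurrence of a letter is regarded as a label of its own.
We add labels $x_0,\dots,x_{2k},y$, the \defn{terminals}, and write $n$ for the total number of labels.

For a word $\omega$, let $\sL(\omega)$ and $\sU(\omega)$ be its subsequences of $\sL$-letters and of $\sU$-letters.
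A bar denotes reversal.
We assign the labels to the rows and to the columns in the orders
\begin{align*}
  \text{rows:}&\quad \overline{\sL(\omega_\even)},\ x_0,\ y,\ R_1,\dots,R_k,
    & R_j&=\big(\omega_{2j-1},\ x_{2j-1},\ x_{2j},\ \overline{\sU(\omega_{2j})}\big),\\
  \text{columns:}&\quad S_1,\dots,S_k,\ y,\ x_{2k},\ \overline{\sU(\omega_\odd)},
    & S_j&=\big(\overline{\sL(\omega_{2j-1})},\ x_{2j-2},\ x_{2j-1},\ \omega_{2j}\big),
\end{align*}
and we arrange them in the cycle
\[
  \gamma=\big(x_0,\ \sL(\omega_\even),\ y,\ \sU(\omega_\odd),\ T_k,\dots,T_1\big),\qquad
  T_j=\big(x_{2j},\ \overline{\sU(\omega_{2j})},\ x_{2j-1},\ \overline{\sL(\omega_{2j-1})}\big).
\]
A permutation $\pi$ of the labels defines the element $w_\pi\in\Perm_n$ with dots $(\row a,\col\pi(a))$.
Set $u=w_{\mathrm{id}}$ and $v=w_\gamma$.
We identify each label with its row, so that $u^{-1}w_\pi=\pi$.
In inequalities we write $a$ for the coordinate~$\lambda_a$.

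\begin{theorem}
\label{thm:cone}
  We have $u<v$, and $[u,v]$ has length $n-1$.
  The cone $C(u,v)$ is defined by
  \begin{equation}
  \label{eq:terminals}
    x_0\le x_1\le\dots\le x_{2k},\qquad x_0\le y\le x_{2k},
  \end{equation}
  together with the following inequalities for all $g$, all $a\in\sL(\omega_g)$ and all $b\in\sU(\omega_g)$:
  \begin{equation}
  \label{eq:letters}
    a\le t_g,\qquad s_g\le b,\qquad a\le b\ \text{ if $a$ precedes $b$ in $\omega_g$}.
  \end{equation}
  Here $(s_g,t_g)=(\max\{x_{g-1},y\},\,x_g)$ for odd~$g$ and $(s_g,t_g)=(x_{g-1},\,\min\{x_g,y\})$ for even~$g$.
\end{theorem}

\begin{example}
  For $k=1$ and two empty words the interval is $[1324,3412]$.
  Modulo a line, \eqref{eq:terminals} is the cone over a square, in agreement with the rank sizes $1,4,4,1$.
  For $\omega_1=\sL\sU$ and empty $\omega_2$ the interval is $[241635,462513]$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
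  We build $\gamma$ from the trivial cycle $(x_0)$ by inserting one label~$c$ at a time, in the order of the table below.
  Inserting $c$ directly after~$a$ exchanges the columns of the dots in the rows of $a$ and~$c$.
  In every step one of these dots is above and to the left of the other, and the table gives the resulting box.
  \begin{center}
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|l|l}
    labels $c$ & inserted directly & box\\ \hline
    $x_g$ for $g=1,\dots,2k-1$ & after $x_0$ & $[\row x_0,\row x_g)\times[\col x_{g-1},\col x_g)$\\
    $y$ & after $x_0$ & $\{\row x_0\}\times[\col x_{2k-1},\col y)$\\
    $x_{2k}$ & after $y$ & $[\row y,\row x_{2k})\times[\col x_{2k-1},\col x_{2k})$\\
    $\sL(\omega_\even)$ & before $y$ & $\{\row c\}\times[\col c,\col y)$\\
    $\overline{\sU(\omega_\odd)}$ & after $y$ & $[\row y,\row c)\times\{\col c-1\}$\\
    $\sL(\omega_g)$ for odd $g$ & after $x_g$ & $[\row c,\row x_g)\times\{\col c\}$\\
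    $\overline{\sU(\omega_g)}$ for even $g$ & before $x_{g-1}$ & $\{\row c-1\}\times[\col x_{g-1},\col c)$
  \end{tabular}
  \end{center}
  The two dots lie in adjacent rows or in adjacent columns, unless $c=x_g$ with $g$ even.
  In that case the letters in the intermediate columns have their dots above $x_0$ or below~$x_g$, and for $g=2k$ the dot in the column of~$y$ lies in the row of~$x_0$.
  So all $n-1$ steps are covers, which proves the first claim.

  The support $\Omega$ of $r_u-r_v$ is the union of the listed boxes.
  Hence $(a,b)\in\Gamma$ if and only if $a$ is above and to the left of~$b$ and
  \[
    [\row a,\row b)\times[\col a,\col b)\subseteq\Omega.
  \]
  Reflection in the antidiagonal is an automorphism of the Bruhat order.
  It turns our construction into one of the same kind, in which $x_g$ becomes $x_{2k-g}$, and $\omega_g$ is reversed, has $\sL$ and $\sU$ exchanged, and becomes the word of index $2k+1-g$.
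  All pairs in $\Gamma$ and all inequalities \eqref{eq:terminals} and~\eqref{eq:letters} are reversed.
  This symmetry exchanges odd and even words.

  We first show that the stated inequalities hold on $C(u,v)$.
  The boxes of the pairs $(x_{g-1},x_g)$, $(x_0,y)$ and $(y,x_{2k})$ are covered by the first three lines of the table.
  Now let $g$ be odd.
  Then \eqref{eq:letters} consists of inequalities $a\le b$ with $a\in\sL(\omega_g)\cup\{x_{g-1},y\}$ and $b\in\sU(\omega_g)\cup\{x_g\}$, where $a$ is above and to the left of~$b$.
  We may assume $a\ne x_0$, because $x_0\le y$.
  The rows of the box of $(a,b)$ then lie in $[\row y,\row x_g)$.
  Its part in the columns $[\col x_{g-1},\col x_{2k})$ is covered by the boxes of $x_g,\dots,x_{2k}$.
  Any part further left is covered by the boxes of $a$ and the earlier $\sL$-letters of~$\omega_g$.
  Any part further right is covered by the boxes of $b$ and the later $\sU$-letters of~$\omega_\odd$.
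  Thus $(a,b)\in\Gamma$, and the case of even~$g$ follows by symmetry.

  Conversely, let $(a,b)\in\Gamma$, so that $(\row a,\col a)\in\Omega$.
  If $a\in\sU(\omega_\odd)$, then only the box of the preceding $\sU$-letter of $\omega_\odd$ can meet the column of~$a$.
  If $a\in\sU(\omega_g)$ with $g$ even, then only the boxes of $x_g$, of~$y$, of letters in $\sL(\omega_\even)$, and of later $\sU$-letters of $\omega_g$ can meet it.
  All these boxes lie strictly above the row of~$a$.
  So $a$ is not a $\sU$-letter, and by symmetry $b$ is not an $\sL$-letter.
  It remains to derive $a\le b$ from the stated inequalities.
  \begin{itemize}
    \item If $a$ and $b$ are terminals, then $(a,b)$ is $(x_0,y)$, $(y,x_{2k})$, or $(x_i,x_{i'})$ with $i<i'$.
    \item Let $a\in\sL(\omega_g)$ with $g$ odd.
    Since $b$ is below~$a$, it is a later $\sU$-letter of~$\omega_g$, or some $x_i$ with $i\ge g$, or a $\sU$-letter of some $\omega_i$ with $i>g$.
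    In the last two cases $a\le x_g\le b$.
    \item Let $b\in\sU(\omega_g)$ with $g$ odd, and let $a\notin\sL(\omega_\odd)$.
    Since $a$ is above~$b$, either $a\in\sL(\omega_\even)\cup\{y\}$ and $a\le y\le b$, or $a=x_i$ with $i<g$ and $a\le x_{g-1}\le b$.
  \end{itemize}
  The cases $b\in\sU(\omega_\even)$ and $a\in\sL(\omega_\even)$ are symmetric to the last two.
\end{proof}

\subsection{Random elements}
\label{sec:random}

From now on $k$ is fixed and a parameter $m$ tends to infinity.
Let $p_1,\dots,p_{2k}\in\ZZ^3$ be vectors whose entries lie between two fixed positive multiples of~$m$.
With $h=\lfloor m^{1/4}\rfloor$ we take
\begin{equation}
\label{eq:words}
  \omega_g=\sU^h\sL^h\,(\sU\sL^h)^{p_{g,1}}\,(\sU^2\sL^h)^{p_{g,2}}\,(\sU^3\sL^h)^{p_{g,3}},
\end{equation}
so that $n=O(m^{5/4})$.
Maximal runs of equal letters are \defn{long} if they have length~$h$ and \defn{short} otherwise.
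A quantity is \defn{negligible} if it is $O(m^{-c})$ for every $c>0$.

For $0\le j\le k$ set
\[
  A_j=\{2,4,\dots,2j\}\cup\{2j+1,2j+3,\dots,2k-1\}.
\]
A \defn{configuration of phase~$j$} consists of a set of \defn{marked} letters and a set of \defn{cut} runs.
Any letter may be marked.
A cut run must be a $\sU$-run that contains a marked letter and belongs to a word $\omega_g$ with $g\in A_j$.
We picture a \defn{cut} directly behind each cut run.
The configuration is \defn{regular} if every long run has at least two marked letters and every $\omega_g$ with $g\in A_j$ has a cut.

For $g\in A_j$, a $\sU$-run of length~$d$ in $\omega_g$ has $Z_d=2^{d+1}-1$ states instead of~$2^d$.
If $N$ denotes the total number of letters, there are therefore
\begin{equation}
\label{eq:count}
  2^N\prod_{g\in A_j}(2-2^{-h})\exp(p_g\cdot\psi),\qquad
  \psi=\big(\log\tfrac32,\ \log\tfrac74,\ \log\tfrac{15}8\big),
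\end{equation}
configurations of phase~$j$.
In a uniformly random one the states of the runs are independent.
In particular, it fails to be regular only with negligible probability.

\begin{proposition}
\label{prop:model}
  There are positive integers $\nu_0,\dots,\nu_k$, depending only on~$k$, with the following property.
  Choose $J\in\{0,\dots,k\}$ with $\Prob(J=j)$ proportional to
  \[
    \nu_j\exp\Big(\sum_{g\in A_j}p_g\cdot\psi\Big),
  \]
  and then a uniformly random configuration of phase~$J$.
  This can be coupled with a uniformly random $w_\pi\in[u,v]$ so that, outside an event of negligible probability, the configuration is regular and the following hold.
  \begin{enumerate}[(1)]
    \item The unmarked letters are fixed by~$\pi$.
    \item For $g\notin A_J$, the marked $\sL$-letters of $\omega_g$ lie in one cycle of~$\pi$ that contains a terminal.
    The same is true for its marked $\sU$-letters.
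    \item For $g\in A_J$, the cuts divide the marked letters of $\omega_g$ into pieces.
    The first and the last piece lie in two different cycles that contain terminals, and every other piece is a cycle.
  \end{enumerate}
\end{proposition}

For the proof we first look at a single word.
For real numbers $s_g$ and $t_g$, let $P_g$ be the polyhedron defined by~\eqref{eq:letters} in the coordinates of the letters of~$\omega_g$.
We call a letter \defn{marked} in a face of $P_g$ if it occurs in a tight inequality.
If $s_g\ge t_g$, then the inequalities between letters are redundant and $P_g$ is an orthant.
Its faces then correspond to arbitrary sets of marked letters.

\begin{lemma}
\label{lem:fibre}
  Let $s_g<t_g$.
  Extend $\omega_g$ by $s_g$ as an $\sL$-letter in front and by $t_g$ as a $\sU$-letter at the end.
  Taking the nontrivial components of the graph of tight inequalities is a bijection from the faces of~$P_g$ to the families of subwords such that
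  \begin{itemize}
    \item each subword begins with $\sL$ and ends with $\sU$,
    \item each subword ends before the next one begins, and
    \item no subword contains both $s_g$ and $t_g$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The inequalities say that each $\sL$-letter of the extended word is at most each later $\sU$-letter.
  The coordinates are constant on a component, so the components determine the tight inequalities and hence the face.
  The first and the third property are immediate.
  If two components overlapped, then the first letter of each would precede the last letter of the other.
  Their values would agree, and a tight inequality would join them.

  Conversely, give the subwords of such a family strictly increasing values in $[s_g,t_g]$, using an endpoint only for the subword that contains it.
  Give the remaining $\sL$-letters of $\omega_g$ the value $s_g-1$ and its remaining $\sU$-letters the value $t_g+1$.
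  This point of $P_g$ has the required components.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
  By Proposition~\ref{prop:toric} we have to describe a uniformly random face of the cone in Theorem~\ref{thm:cone}.
  A \defn{type} is a weak ordering of the terminals compatible with~\eqref{eq:terminals}.
  The number of types depends only on~$k$.
  An \defn{incidence} is a pair $(\theta,F)$ of a type and a face such that the terminals are ordered according to~$\theta$ at some point in the relative interior of~$F$.
  Every face occurs in an incidence.
  Comparing tight inequalities shows that the incidences of a fixed type correspond to the tuples of faces of $P_1,\dots,P_{2k}$.

  \emph{Counting incidences.}
  Let $A(\theta)$ be the set of all $g$ with $s_g<t_g$ in type~$\theta$, and let $g\in A(\theta)$.
  Given a face of~$P_g$, declare a $\sU$-run to be cut if one of the subwords of Lemma~\ref{lem:fibre} ends in it.
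  The face is determined by its marks and cuts, together with the information whether $s_g$ and $t_g$ occur in subwords.
  So at most four faces have the same marks and cuts.
  If every long run has a marked letter, then the sequence of marked letters begins with~$\sU$ and ends with~$\sL$, so both $s_g$ and $t_g$ occur in subwords.
  In this case every nonempty admissible set of cuts arises from exactly one face, and the empty set from none.
  Up to a negligible relative error, the number of incidences of type $\theta$ is thus given by~\eqref{eq:count} with $A(\theta)$ in place of~$A_j$.

  If $A(\theta)$ contains an odd $g$ and an even~$g'$, then $x_{g'-1}<y<x_g$, and so $g'<g$.
  Hence $A(\theta)\subseteq A_j$ for some~$j$.
  Call $\theta$ \defn{principal of phase~$j$} if $A(\theta)=A_j$, and let $\nu_j$ be the number of such types.
  The type with $x_0<\dots<x_{2k}$ and $y=x_{2j}$ shows that $\nu_j>0$.
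  Each factor $\exp(p_g\cdot\psi)$ is exponentially large in~$m$, so the non-principal types account for a negligible fraction of all incidences.
  All but a negligible fraction of the incidences are therefore \defn{good}, meaning that they correspond to a principal type together with a regular configuration of its phase.
  Good incidences satisfy (1)--(3).

  \emph{From incidences to faces.}
  Let $(\theta,F)$ be good of phase~$j$, and let $(\theta',F)$ be another incidence.
  We claim that $F$ occurs in an incidence of non-principal type.
  For this we may assume that $\theta'$ is principal, say of phase~$j'$.

  Suppose that $j'=j$.
  The ties among the $x_i$ are determined by~$F$, and in phase~$j$ we have $x_{2j-1}<y<x_{2j+1}$ as far as these terminals exist.
  So $\theta$ and $\theta'$ differ in the sign of $y-x_{2j}$.
  But this linear form does not take both strict signs on~$F$.
  For $j=k$ this is part of~\eqref{eq:terminals}.
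  For $j<k$, a marked letter in the first run of $\omega_{2j+1}$ equals one of $y$ and $x_{2j}$ on all of~$F$ and is at least the other.
  The sign of $y-x_{2j}$ is therefore constant on the relative interior of~$F$, a contradiction.

  Thus $j'\ne j$.
  With $i=\min\{j,j'\}$, the form $y-x_{2i+1}$ takes both strict signs on the relative interior of~$F$, so it vanishes at some point there.
  The type $\theta''$ of this point has $2i+1,2i+2\notin A(\theta'')$.
  Each of $A_0,\dots,A_k$ contains one of these two indices, and the claim follows.

  Consequently only a negligible fraction of the incidences share their face with another one.
  After discarding negligible fractions on both sides, we have a bijection between the faces and the pairs of a principal type and a configuration of its phase.
  Since $|A_j|=k$ for all~$j$, formula~\eqref{eq:count} shows that the phase of a uniformly random such pair has the law of~$J$.
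\end{proof}

\section{The Mahonian distribution}
\label{sec:mahonian}

In this and the next section we keep the setting and the coupling of Section~\ref{sec:random}.
For random variables we write $X\approx Y$ if $\V(X-Y)=O(n)$.
All variables below are bounded by a polynomial in~$m$, so events of negligible probability do not affect this relation.

\begin{theorem}
\label{thm:inv}
  With $\alpha=\big(-\tfrac16,\,-\tfrac27,\,-\tfrac{11}{30}\big)$ we have
  \[
    X_{\inv}([u,v])\approx\sum_{g\in A_J}p_g\cdot\alpha.
  \]
\end{theorem}

\begin{proof}
  By Propositions~\ref{prop:toric} and~\ref{prop:model}, $\inv(w_\pi)-\inv(u)$ equals, up to $O(1)$, the number of marked letters minus the number of cuts.
  Given~$J$, this difference is a sum of independent contributions of the runs, and a run of length~$d$ has variance~$O(d)$.
  The conditional variance is thus $O(n)$, and it remains to find the conditional mean.

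  A run of length $d$ that cannot be cut contributes $d/2$ on average.
  In a run that can be cut, every nonempty set of marks has probability $2/Z_d$, and half of this belongs to the cut state.
  Its average contribution exceeds $d/2$ by
  \[
    \frac{d\,2^d-(2^d-1)}{Z_d}-\frac d2=\frac{d/2-2^d+1}{Z_d}.
  \]
  This equals $\alpha_d$ for $d=1,2,3$, and it is bounded for the $k$ long runs that can be cut.
\end{proof}

\section{The Eulerian and the double-Eulerian distribution}
\label{sec:eulerian}

\begin{theorem}
\label{thm:des}
  With $\beta=\big(0,\,-\tfrac3{28},\,-\tfrac2{15}\big)$ and $\beta'=\big(\tfrac19,\,\tfrac{31}{196},\,\tfrac{43}{225}\big)$ we have
  \[
    X_{\des}([u,v])\approx\sum_{\substack{g\in A_J\\ g\ \odd}}p_g\cdot\beta+\sum_{\substack{g\in A_J\\ g\ \even}}p_g\cdot\beta'.
  \]
  The same holds for the number of inverse descents with $\beta$ and $\beta'$ exchanged.
\end{theorem}

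Adding the two statements removes the dependence on parity.

\begin{corollary}
\label{cor:desides}
  With $\tau=\beta+\beta'=\big(\tfrac19,\,\tfrac5{98},\,\tfrac{13}{225}\big)$ we have
  \[
    X_{\des+\ides}([u,v])\approx\sum_{g\in A_J}p_g\cdot\tau.
  \]
\end{corollary}

The proof reads off the descents from a regular configuration satisfying (1)--(3) of Proposition~\ref{prop:model}.
Call a letter \defn{exceptional} if its cycle contains a terminal and it is the first or the last letter of its kind from its word in that cycle.
There are $O(1)$ exceptional letters.

Let $\omega$ be an odd word.
Its letters occupy consecutive rows in the order of the word.
Its $\sL$-letters occupy consecutive columns in reverse order, and so do its $\sU$-letters, further to the right.
Two neighboring letters of~$\omega$ thus form an ascent or a descent of~$w_\pi$.
Two successive letters of $\sL(\omega)$, or of $\sU(\omega)$, form an ascent or a descent of~$w_\pi^{-1}$.

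\begin{lemma}
\label{lem:rules}
  Let $a$ and $b$ be non-exceptional letters of an odd word~$\omega$, with $a$ before~$b$.
  In (a)--(d) they are neighbors in~$\omega$, and in (e) and (f) they are successive in $\sL(\omega)$ or in $\sU(\omega)$.
  \begin{enumerate}[(a)]
    \item $\sL\sL$ is an ascent if and only if $a$ is unmarked and $b$ is marked.
    \item $\sU\sU$ is an ascent if and only if $a$ is marked and $b$ is unmarked.
    \item $\sL\sU$ is a descent if and only if $a$ is marked and $b$ is the only marked letter of a cut run.
    \item $\sU\sL$ is an ascent if and only if both are marked and there is a cut between them.
    \item $\sL\sL$ is an inverse ascent if and only if $a$ is marked, $b$ is unmarked, and there is no cut between them.
    \item $\sU\sU$ is an inverse ascent if and only if $a$ is unmarked, $b$ is marked, and there is no cut between them.
  \end{enumerate}
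\end{lemma}

\begin{proof}
  The cycles of $\pi$ are ordered as in~$\gamma$.
  So $\pi$ sends a marked non-exceptional $\sL$-letter to the previous $\sL$-letter of its cycle.
  If there is none, we say that the letter \defn{opens}, and it is sent to the first $\sU$-letter of its cycle.
  Likewise, a marked non-exceptional $\sU$-letter is sent to the next $\sU$-letter of its cycle.
  If there is none, the letter \defn{closes}, and it is sent to the last $\sL$-letter of its cycle.
  Among these letters, the closing ones are the last marked letters before cuts, and the opening ones are the first marked letters after cuts.
  In particular, $\pi$ moves marked $\sL$-letters to the right and marked $\sU$-letters to the left.

  In (a), the column of $b$ is directly left of that of~$a$.
  If $b$ is unmarked, we get a descent.
  If both are marked, then $\pi(b)=a$ and $\pi(a)$ is further right, again a descent.
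  If only $b$ is marked, then $\pi(b)$ is to the right of $a=\pi(a)$.
  Case~(b) is the mirror image.

  In (c), the letter $a$ does not open, because its run has two marked letters.
  So $\pi(a)$ is an $\sL$-letter, and a descent requires that $b$ closes.
  Then $\pi(b)$ is the last marked $\sL$-letter before~$b$, which is to the left of $\pi(a)$ exactly if it is $a$ itself.

  In (d), if $a$ closes and $b$ opens, then $\pi(a)$ is an $\sL$-letter and $\pi(b)$ is a $\sU$-letter, which gives an ascent.
  If neither happens, we get a descent for the opposite reason.
  If only $a$ closes, then $b$ is fixed and $\pi(a)$ is an earlier $\sL$-letter.
  If only $b$ opens, then $a$ is fixed and $\pi(b)$ is a later $\sU$-letter.
  Both cases are descents.

  In (e) and (f), an inverse ascent means that $\pi^{-1}(a)$ comes after $\pi^{-1}(b)$ in~$\omega$.
  In~(e), $\pi^{-1}(b)$ is $b$ or a later letter.
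  If $a$ is unmarked, or if there is a cut between $a$ and~$b$, then $\pi^{-1}(a)$ comes before~$b$.
  Otherwise $\pi^{-1}(a)$ equals $b$ if $b$ is marked, and it comes after $b=\pi^{-1}(b)$ if $b$ is unmarked.
  Case~(f) is the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:des}]
  An even word is arranged like an odd word with rows and columns exchanged, and $\gamma^{-1}$ orders its letters as $\gamma$ orders those of an odd word.
  So Lemma~\ref{lem:rules} holds for even words with $w_\pi$ and $w_\pi^{-1}$ exchanged.
  Together this covers all but $O(1)$ pairs of adjacent rows and of adjacent columns.
  Given~$J$, each of the two statistics is therefore, up to $O(1)$, a sum of $O(n)$ indicator variables.
  Only $O(h)$ of them involve a long $\sU$-run, and we omit those since $h^2=O(n)$.
  Each of the others depends on boundedly many of the independent marks of $\sL$-letters and states of short runs, and each mark or state affects boundedly many of them.
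  The conditional variances are thus~$O(n)$.

  It remains to see how the expected contribution of an odd word $\omega_g$ changes when $g$ enters~$A_J$.
  For $g\notin A_J$ there are no cuts, and all marks are independent and fair.
  For $g\in A_J$ the marks of the $\sL$-letters are still fair, while a short run of length~$d$ is uniform on its $Z_d$ states.

  Fix such a run.
  For each of its $d-1$ pairs of neighbors, the probability in~(b) changes from $1/4$ to $2^{d-1}/Z_d=1/4+1/(4Z_d)$.
  The probability in~(c) changes from $0$ to $1/(2Z_d)$, and the one in~(d) from $0$ to $2^{d-1}/(2Z_d)$.
  So the expected number of descents changes by
  \[
    -\frac{d-1}{4Z_d}+\frac1{2Z_d}-\frac{2^{d-1}}{2Z_d}=\beta_d.
  \]
  For the two $\sL$-letters enclosing the run, the probability in~(e) drops by $(2^d-1)/(4Z_d)$.
  For each of the $d-1$ pairs inside the run, the probability in~(f) grows by $1/(4Z_d)$.
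  With at most three exceptions per word, the run is followed by another $\sU$-run of length~$d$.
  For the pair joining these two runs, the probability in~(f) changes from $1/4$ to $(2^{d-1}/Z_d)(2^d/Z_d)$.
  So the expected number of inverse descents changes by
  \[
    \frac{2^d-1}{4Z_d}-\frac{d-1}{4Z_d}+\frac14-\frac{2^{2d-1}}{Z_d^2}=\beta'_d.
  \]
  Summing over the short runs, and exchanging the two statistics for even words, proves the theorem.
\end{proof}

\section{Limit theorems}
\label{sec:limits}

For a random variable $X$ of positive variance, let $\widetilde X=(X-\E(X))/\sqrt{\V(X)}$ be its \defn{standardization}.
A sequence of random variables \defn{satisfies the CLT} if its standardizations are eventually defined and converge in distribution to $N(0,1)$.

\begin{theorem}
\label{thm:main}
  For a probability measure $\mu$ on $\RR^3$ the following are equivalent.
  \begin{enumerate}[(1)]
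    \item Each of the three marginals of $\mu$ has mean $0$ and variance at most~$1$.
    \item There are Bruhat intervals $I^{(1)},I^{(2)},\ldots$ in symmetric groups such that the variances of the three statistics tend to infinity and
    \[
      \big(\widetilde X_{\inv}(I^{(i)}),\ \widetilde X_{\des}(I^{(i)}),\ \widetilde X_{\des+\ides}(I^{(i)})\big)\longrightarrow\mu\quad\text{in distribution}.
    \]
  \end{enumerate}
  If each statistic may be centered and scaled by arbitrary sequences of constants, then every probability measure on $\RR^3$ is a limit.
\end{theorem}

On a whole Coxeter group, log-concavity turns the central limit theorems for inversions and descents into local ones, see~\cite{Ben,KS}.
On intervals this step fails, and the local limits are again arbitrary.

\begin{theorem}
\label{thm:local}
  \leavevmode
  \begin{enumerate}[(1)]
    \item Let $f$ be a uniformly continuous probability density on~$\RR$ with mean~$0$ and variance at most~$1$.
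    There are Bruhat intervals $I^{(i)}$ in symmetric groups such that $X_i=X_{\inv}(I^{(i)})$ has variance $\sigma_i^2\to\infty$ and
    \[
      \sup_{x\in\RR}\ \Big|\,\sigma_i\Prob\big(X_i=\lfloor\E(X_i)+\sigma_ix\rfloor\big)-f(x)\Big|\longrightarrow0.
    \]
    \item There is a sequence of Bruhat intervals in symmetric groups along which each of the three statistics~$X$ satisfies the CLT, while $\sqrt{\V(X)}\cdot\max_z\Prob(X=z)\to\infty$.
  \end{enumerate}
\end{theorem}

For general finite Coxeter groups there are just two kinds of behavior.

\begin{theorem}
\label{thm:dichotomy}
  Let $\mathcal W$ be a set of finite Coxeter groups.
  \begin{enumerate}[(1)]
    \item If the ranks of their irreducible components are unbounded, then Theorems~\ref{thm:main} and~\ref{thm:local} hold with intervals in groups from~$\mathcal W$.
    \item Suppose that these ranks are bounded.
    Let $I^{(i)}$ be intervals in groups from~$\mathcal W$ whose lengths tend to infinity, and let $\ell_i$ be the largest length of a factor of~$I^{(i)}$ in an irreducible component.
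    Then $X_{\inv}(I^{(i)})$ satisfies the CLT if and only if $\ell_i^2/\V(X_{\inv}(I^{(i)}))\to0$.
    Each of the other two statistics satisfies the CLT if and only if its variance tends to infinity.
  \end{enumerate}
\end{theorem}

Part (2) is a direct analogue of \cite[Theorems~6.1 and~6.2]{KS}.

\begin{corollary}
\label{cor:finite}
  The Mahonian distribution satisfies the CLT along every sequence of intervals in groups from~$\mathcal W$ whose lengths tend to infinity if and only if these groups have only finitely many types of irreducible components.
\end{corollary}

\begin{remark}
  Suppose that a marginal of $\mu$ in Theorem~\ref{thm:main} consists of $r$ atoms, and let $\sigma_i^2$ be the variance of the corresponding statistic.
  Near each atom some value has probability much larger than~$1/\sigma_i$, and between any two atoms some value has probability $o(1/\sigma_i)$.
  The distribution thus eventually has at least $r$ peaks.
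  For $X_{\inv}$ and $r\ge2$ this contradicts \cite[Conjecture~2.11]{Bre}.
\end{remark}

Our construction does not apply to lower intervals, for which we leave the question open.

\begin{problem}
  Determine the limit laws of $\widetilde X_{\inv}([e,v])$ for $v\in\Perm_n$ with $\inv(v)\to\infty$.
  Are they all log-concave?
\end{problem}

\subsection{Finitely supported limits}

The following proposition places one phase at each atom of a given measure.

\begin{proposition}
\label{prop:finite}
  Let $k\ge1$, and let $\mu$ be a probability measure with masses $\mu_j>0$ at the points $(\xi_j,\eta_j,\zeta_j)$ for $0\le j\le k$, where $\sum_j\mu_j=1$ and $\eta_0<\dots<\eta_k$.
  For large~$m$ there are Bruhat intervals $I_m$ in symmetric groups and constants $c_m,c'_m,c''_m$ such that
  \[
    \bigg(\frac{X_{\inv}(I_m)-c_m}{m^{3/4}},\ \frac{X_{\des}(I_m)-c'_m}{m},\ \frac{X_{\des+\ides}(I_m)-c''_m}{m^{3/4}}\bigg)
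  \]
  converges to $\mu$ in distribution and in its first two moments.
\end{proposition}

\begin{proof}
  The entries of $\psi$ are linearly independent over~$\mathbb Q$, as one sees from the primes $7$, $5$ and~$3$.
  The determinant of $\psi,\alpha,\tau$ is a rational linear combination of these entries, and the coefficient of $\psi_3$ is $\alpha_1\tau_2-\alpha_2\tau_1=41/1764$.
  So $\psi,\alpha,\tau$ form a basis of~$\RR^3$.

  We claim that for $1\le j\le k$ there are vectors $q_j\in\ZZ^3$ of norm $O(m^{3/4})$ with
  \begin{align*}
    q_j\cdot\psi&=\log\frac{\mu_j\,\nu_{j-1}}{\mu_{j-1}\,\nu_j}+o(1),\\
    q_j\cdot\alpha&=(\xi_j-\xi_{j-1})\,m^{3/4}+O(\log m),\\
    q_j\cdot\tau&=(\zeta_j-\zeta_{j-1})\,m^{3/4}+O(\log m).
  \end{align*}
  Indeed, solve the system without error terms over~$\RR$ and round the solution.
  This leaves bounded errors in all three equations.
  The group $\ZZ\psi_1+\ZZ\psi_2$ is dense in~$\RR$.
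  Hence the numbers $q\cdot\psi$ with $q\in\ZZ^3$ of norm at most $\log m$ come within $o(1)$ of all points of any fixed bounded interval, uniformly.
  Adding such a vector~$q$ corrects the first equation and proves the claim.

  Let $\kappa>0$ be the sum of the entries of $\beta'-\beta$.
  Define $I_m=[u,v]$ by the words~\eqref{eq:words} with
  \[
    p_{2j-1}=\big\lfloor(\eta_j-\eta_{j-1})\,m/\kappa\big\rfloor\cdot(1,1,1),\qquad p_{2j}=p_{2j-1}+q_j.
  \]
  The set $A_j$ arises from $A_{j-1}$ by replacing $2j-1$ with~$2j$.
  By Proposition~\ref{prop:model}, the ratio $\Prob(J=j)/\Prob(J=j-1)$ therefore tends to $\mu_j/\mu_{j-1}$, and so $\Prob(J=j)\to\mu_j$.
  When $J$ passes from $j-1$ to~$j$, the right-hand sides in Theorem~\ref{thm:inv} and Corollary~\ref{cor:desides} change by $q_j\cdot\alpha$ and $q_j\cdot\tau$.
  The right-hand side in Theorem~\ref{thm:des} changes by
  \[
    p_{2j}\cdot\beta'-p_{2j-1}\cdot\beta=(\eta_j-\eta_{j-1})\,m+O(m^{3/4}).
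  \]
  The errors in these three statements have standard deviation $O(\sqrt n)=O(m^{5/8})$.
  For suitable centering constants, the displayed random vector thus differs from $(\xi_J,\eta_J,\zeta_J)$ by a term that tends to zero in mean square.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:dichotomy} and Corollary~\ref{cor:finite}}

Call a measure \defn{admissible} if it satisfies the hypotheses of Proposition~\ref{prop:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Standardized variables are uniformly integrable, so their limits have mean~$0$, and they have variance at most $1$ by Fatou's lemma.
  Hence (2) implies~(1).

  By Proposition~\ref{prop:finite}, statement~(2) holds for admissible measures whose marginals have mean~$0$ and variance~$1$.
  Weak convergence is metrizable, so by a diagonal argument it suffices to approximate any $\mu$ satisfying~(1) by such measures.
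  Taking conditional expectations with respect to finer and finer finite partitions of~$\RR^3$, we may assume that $\mu$ has finite support.
  Let $v_1,v_2,v_3\le1$ be its variances.
  For small $\varepsilon>0$ choose $z\in\RR^3$ with $\varepsilon z_d^2=1-(1-\varepsilon)v_d$ for $d=1,2,3$.
  The measure $(1-\varepsilon)\mu+\frac\varepsilon2(\delta_z+\delta_{-z})$ is close to~$\mu$ and has means~$0$ and variances~$1$.
  Finally, perturb its atoms so that their second coordinates are distinct, and standardize again.

  The last assertion follows in the same way, since the admissible measures are weakly dense in the set of all probability measures on~$\RR^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  For (1), Theorem~\ref{thm:main} provides Mahonian variables $Y_i$ with variances $\rho_i^2\to\infty$ such that $\widetilde Y_i$ converges to the law with density~$f$.
  Fix $\varepsilon>0$ and multiply the $i$-th interval by $\lceil4\varepsilon^2\rho_i^2\rceil$ copies of~$\Perm_2$.
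  The product is again an interval in a symmetric group.
  Its Mahonian variable is $X_i=Y_i+B_i$ with an independent binomial variable $B_i$ of variance $\varepsilon^2\rho_i^2+O(1)$.
  Let $\varphi_\varepsilon$ be the density of $N(0,\varepsilon^2)$.
  The de Moivre--Laplace local limit theorem gives
  \[
    \rho_i\Prob\big(X_i=\lfloor\E(X_i)+\rho_ix\rfloor\big)=\E\big(\varphi_\varepsilon(x-\widetilde Y_i)\big)+o(1)
  \]
  uniformly in~$x$.
  The translates of $\varphi_\varepsilon$ are uniformly bounded and uniformly Lipschitz, so the right-hand side converges uniformly to $(f*\varphi_\varepsilon)(x)$.
  With $c=\sqrt{1+\varepsilon^2}=\lim\sigma_i/\rho_i$, the assertion thus holds for the density $c\cdot(f*\varphi_\varepsilon)(cx)$.
  As $\varepsilon\to0$ this density converges uniformly to~$f$, because $f$ is uniformly continuous and vanishes at infinity.
  A diagonal argument completes the proof.

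  For (2), approximate the standard normal law on $\RR^3$ by admissible measures with means~$0$ and variances~$1$.
  Fix one of them, and let $X$ be one of the three statistics on the intervals of Proposition~\ref{prop:finite}.
  For every $\delta>0$, some set of at most $2\delta\sqrt{\V(X)}+1$ integers has probability at least $\mu_0-o(1)$.
  Hence $\sqrt{\V(X)}\cdot\max_z\Prob(X=z)\to\infty$, and a diagonal sequence has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
  An irreducible finite Coxeter group of rank $n>8$ has type $A$, $B$ or~$D$, and so it contains $\Perm_n$ as a standard parabolic subgroup.
  This proves~(1).

  In (2), only finitely many irreducible types other than the dihedral ones occur.
  A dihedral interval of length $\ell\ge1$ has rank generating function $(1+z)(1+z+\dots+z^{\ell-1})$ and Mahonian variance $(\ell^2+2)/12$.
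  So there is $c>0$ such that every factor of length~$\ell$ has Mahonian variance at least $c\,\ell^2$.
  Therefore $\sigma_i^2=\V(X_{\inv}(I^{(i)}))$ tends to infinity, and $\ell_i/\sigma_i$ is bounded.
  If $\ell_i/\sigma_i\to0$, then Lindeberg's condition holds for the contributions of the factors.
  Otherwise $\ell_i/\sigma_i\to t>0$ along a subsequence.
  The longest factor is then eventually dihedral, and its rescaled contribution converges to a uniform law on an interval of length~$t$.
  The characteristic function of $\widetilde X_{\inv}$ at $2\pi/t$ thus tends to zero along this subsequence, which excludes the CLT.

  The other two statistics are sums of uniformly bounded independent variables, so Lindeberg's condition holds if the variance tends to infinity.
  If the variance is bounded along a subsequence, then these integer-valued variables have atoms of mass bounded away from zero, and the CLT fails.
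\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
  With finitely many types, $\ell_i$ is bounded while $\sigma_i\to\infty$, and Theorem~\ref{thm:dichotomy}(2) applies.
  With infinitely many types, either Theorem~\ref{thm:dichotomy}(1) applies, or there are dihedral components of unbounded order.
  These components are themselves intervals, and their Mahonian distributions have a uniform limit.
\end{proof}

\end{document}
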